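\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\floatstyle{ruled}
\newfloat{subroutine}{htbp}{los}
\floatname{subroutine}{Subroutine}

\title{Settling the Factor-Two Barrier in Graph Balancing\\ with Orientation Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph balancing with orientation costs, every edge of a weighted multigraph is given to one of its endpoints, and each choice has a cost. For a target $T$, the 1993 algorithm of Shmoys and Tardos finds an orientation of maximum load at most $2T$ that costs no more than the cheapest orientation of maximum load at most $T$. The known algorithms with a factor below $2$ all pay extra cost. Schwartz and Yeheskel showed that this is unavoidable for the linear relaxations they use, which left open whether it is unavoidable for polynomial-time algorithms.
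We show that it is not. We give a deterministic polynomial-time algorithm with maximum load at most $(2-10^{-6})T$ and no loss in cost. Edges of size at most $T/2$ may even be hyperedges. The result follows from a decomposition theorem: every point of a compact linear relaxation is exactly a convex combination of orientations that meet the load bound. As a consequence, graph balancing under a hard budget has an approximation ratio below $2$. We also show that even the configuration LP has no such decomposition if the size of an edge may depend on its endpoint.
\end{abstract}

\section{Introduction}

Assigning indivisible jobs to machines so as to minimize the maximum load, or \emph{makespan}, is a basic problem in scheduling and in the allocation of chores. Lenstra, Shmoys and Tardos \cite{LST} gave a $2$-approximation for unrelated machines. Shmoys and Tardos \cite{ST} then showed that assignment costs can be handled for free. If some assignment has makespan at most $T$ and cost $C$, their algorithm finds one with makespan at most $2T$ and cost at most $C$. A guarantee of makespan $\alpha T$ and cost $\beta C$ is called an $(\alpha,\beta)$-approximation, so theirs is a $(2,1)$-approximation.

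In \emph{graph balancing}, each job has at most two eligible machines and has the same size on both. Machines are then vertices, jobs are edges, and an assignment is an orientation. Without costs, the factor $2$ can be beaten: Ebenlendr, Kr\v{c}\'al and Sgall \cite{EKS} gave a $1.75$-approximation. Their algorithm does not control the cost. Schwartz and Yeheskel \cite{SY} introduced costs into graph balancing and obtained guarantees between these two results, among them
\[
\Bigl(1.75+\gamma,\ \frac{1}{2\gamma+0.5}\Bigr)\quad\text{for } \tfrac1{12}\le\gamma\le\tfrac14 .
\]
The cost factor exceeds $1$ as soon as the makespan factor is below $2$. They also proved that such a loss is forced by their relaxations: for $0\le\gamma<1/4$, makespan $(1.75+\gamma)T$ can require a cost arbitrarily close to $1/(\gamma+0.75)$ times the LP value. This leaves a basic question open.
\begin{quote}
\emph{Does graph balancing have a polynomial-time $(2-\eps,1)$-approximation for some constant $\eps>0$?}
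\end{quote}

A related averaging argument appears in recent work of Li, Sun and Wang \cite{LSW} on a different problem, the proportional allocation of goods on multigraphs. They compress parallel edges using inclusion-minimal bundles, and they sort and pair the resulting edges at every vertex. This produces an orientation that is fair and whose reversal is also fair. The two average to the fractional solution that splits every edge evenly, so one of them has at least the welfare of that solution. Thus the local guarantee is enforced in every member of a family, and the global objective is left to averaging.

We construct a family of this kind for an arbitrary point of a suitable relaxation of graph balancing, using inclusion-minimal bundles in one step, and answer the question affirmatively.

\subsection{Our Contribution}

\paragraph{Cost-Preserving Orientations.}
Our main result is a deterministic polynomial-time $(2-10^{-6},1)$-approximation (Theorem~\ref{thm:main}). Costs may be arbitrary rationals, and only the edges of size greater than $T/2$ need to have at most two endpoints. To our knowledge, this is the first improvement of the Shmoys--Tardos guarantee for general graph balancing that gives up nothing in cost. The constant is small, and we have not tried to optimize it. When a substantial loss in cost is acceptable, the algorithms of \cite{EKS,SY} still give a smaller makespan.

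\paragraph{Exact Lotteries.}
We write any solution of a compact linear program as a lottery over orientations of makespan at most $(2-10^{-6})T$, preserving every marginal exactly (Theorem~\ref{thm:lottery}). Sorting and grouping edges, as in \cite{ST,LSW}, gives a load close to $2T$ only at a vertex that holds a t\-/nearly full-size edge which the LP sends there rarely. We first keep those edges away, and then put each one back with exactly its LP probability. To make room, the vertex either hands an inclusion-minimal bundle to its neighbors, or benefits from a small mean-zero perturbation of the LP solution.

\paragraph{Side Constraints and Limits.}
We obtain a ratio below $2$ for minimizing the makespan under a hard budget. We can also meet any linear ex-ante requirements, such as proportionality, with the same ex-post load bound. Finally, we show that the configuration LP does not admit such a rounding when sizes depend on the endpoint.

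\subsection{Related Work}

\paragraph{Graph balancing.}
No ratio below $1.5$ is possible unless $\mathrm P=\mathrm{NP}$ \cite{AJMOZ,EKS}, and $1.5$ is achievable when there are only two sizes \cite{CS,HO,PS}. Wang and Sitters \cite{WS} gave a simple $11/6$-approximation, which is an $(11/6,3/2)$-approximation in the presence of costs \cite{SY}. Jansen and Rohwedder \cite{JR} bounded the integrality gap of the configuration LP by $1.749$. Their local search is not known to run in polynomial time and does not bound the cost. Huang and Ott \cite{HO} allowed light edges to be hyperedges. Schwartz and Yeheskel \cite{SY} added costs to that model, again with a loss in cost for every makespan factor below $2$. When sizes depend on the endpoint, the configuration LP has gap $2$ \cite{EKS,VW}.

\paragraph{Fair orientations and lotteries.}
Envy-based fairness on graphs was introduced by Christodoulou et al.\ \cite{CFKS}, and proportional orientations are studied in \cite{SWL,LSW}. Implementing a fractional allocation by a lottery whose outcomes are all nearly fair is the theme of \cite{BCKM,AFSV}.

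\paragraph{Techniques from earlier work.}
Lemma~\ref{lem:slots} is the slot construction of \cite{ST}. The sorted pairing of \cite{LSW} corresponds to its half-integral case. The propagation rule in Subroutine~\ref{sub:park} follows the tree assignment of \cite{EKS}. Inserting items one at a time into a convex combination, with room guaranteed by Markov's inequality, is the iterative packing method \cite{CMS,Parekh}. That method is normally used to decompose a scaled-down LP solution, whereas we cannot afford any scaling.

\section{Preliminaries}

An instance has a set $N$ of vertices, a set $E$ of edges, and a target $T>0$. Each edge $e$ has a nonempty set $N_e\subseteq N$ of endpoints, a size $p_e>0$, and a cost $c_{e,v}$ for each $v\in N_e$. All numbers are rational. In graph balancing, $|N_e|\le2$ for all $e$. We assume only that $|N_e|\le 2$ whenever $p_e>T/2$. Let $E_v$ be the set of edges incident to $v$, and let $p(B)=\sum_{e\in B}p_e$.

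An \emph{orientation} $\pi$ gives each edge $e$ to a vertex $\pi(e)\in N_e$. The \emph{load} $\ell_v$ of $v$ is the total size of the edges it holds, and the \emph{makespan} is $\max_v\ell_v$. The \emph{cost} of $\pi$ is $\sum_e c_{e,\pi(e)}$. Let $\OPT(T)$ be the least cost of an orientation with makespan at most $T$, or $+\infty$ if there is none.

\begin{definition}[Bicriteria approximation]
An \emph{$(\alpha,\beta)$-approximation} either returns an orientation with makespan at most $\alpha T$ and cost at most $\beta\cdot\OPT(T)$, or correctly reports that $\OPT(T)=+\infty$.
\end{definition}

\begin{definition}[Lottery]
A \emph{lottery} is an explicit list of orientations, called \emph{outcomes}, with positive probabilities that sum to $1$. Its \emph{marginals} are $m_{e,v}=\Pr[\pi(e)=v]$.
\end{definition}

To \emph{select probability $t$} from an event of probability at least $t$, we take outcomes in the event until their total probability is $t$, splitting the last one into two copies if necessary. This lengthens the list by at most one.

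From now on we scale so that $T=1$, and we assume $p_e\le1$ for all $e$, since otherwise $\OPT(T)=+\infty$. We fix the constants
\[
\delta=\tfrac1{20},\qquad \kappa=\tfrac1{15},\qquad s=\tfrac1{25},\qquad \theta=\tfrac3{1000},\qquad \lambda=2^{-11},\qquad \eps=10^{-6}.
\]
An edge is \emph{small} if $p_e\le\frac12$ and \emph{big} otherwise. A small edge is \emph{tiny} if $p_e<\delta$. A big edge is \emph{heavy} if $p_e>\frac35$, and a heavy edge is \emph{critical} if $p_e>1-\delta$.

A \emph{fractional orientation} is a vector $x\ge0$ with $\sum_{v\in N_e}x_{e,v}=1$ for every $e$. Write $h_v=\sum_{e\in E_v\text{ critical}}x_{e,v}$. We call $x$ \emph{feasible} if, at every vertex $v$,
\begin{align}
\sum_{e\in E_v}p_e x_{e,v}&\le1, \label{lp:load}\\
\sum_{e\in E_v\text{ big}}x_{e,v}&\le1, \label{lp:star}\\
x_{f,v}+h_v&\le1\qquad\text{for each non-critical $f\in E_v$ with $p_f\ge\delta$}, \label{lp:conflict}\\
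\sum_{f\in E_v\text{ tiny}}p_f\max\{0,\ x_{f,v}+h_v-1\}&\le\delta h_v. \label{lp:tiny}
\end{align}
With one auxiliary variable for each maximum, this is a linear program of polynomial size.

\begin{lemma}\label{lem:valid}
The marginals of any lottery over orientations of makespan at most $1$ are feasible.
\end{lemma}

\begin{proof}
The feasible set is convex, so it suffices to consider one orientation. Constraints \eqref{lp:load} and \eqref{lp:star} clearly hold, and $h_v\in\{0,1\}$. If $h_v=0$, then \eqref{lp:conflict} and \eqref{lp:tiny} are trivial. If $h_v=1$, the other edges held by $v$ have total size less than $\delta$, which gives both.
\end{proof}

Constraints \eqref{lp:load} and \eqref{lp:star} are from \cite{EKS}. To see the purpose of \eqref{lp:tiny}, suppose that $v$ has tiny loops of total size $1-\eta$ for a small $\eta>0$. Suppose also that an edge $e$ of size $1$ is free at $v$ and costs $1$ at its other endpoint. Without \eqref{lp:tiny}, setting $x_{e,v}=\eta$ gives cost $1-\eta$, and matching this cost requires load $2-\eta$. Constraint \eqref{lp:tiny} forces $x_{e,v}=0$.

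We use the following form of the Shmoys--Tardos rounding. Its proof is in Appendix~\ref{app:slots}.

\begin{lemma}\label{lem:slots}
Given a fractional orientation $y$, one can compute in polynomial time a lottery with marginals $y$ such that, in every outcome and for every vertex $v$:
\begin{enumerate}[label=(\alph*)]
\item $\ell_v\le\sum_{e\in E_v}p_ey_{e,v}+\max\{p_e:y_{e,v}>0\}$, where $\max\emptyset=0$;
\item if $\sum_{e\in E_v\text{ big}}y_{e,v}\le1$, then, apart from at most one edge, $v$ holds only small edges, and their total size is at most $\sum_{e\in E_v}\min\{p_e,\frac12\}\,y_{e,v}$.
\end{enumerate}
\end{lemma}

\section{Existence and Computation of Cost-Preserving Orientations}

This section proves our main result.

\begin{theorem}\label{thm:main}
Graph balancing with orientation costs has a deterministic polynomial-time $(2-10^{-6},1)$-approximation. This remains true if edges of size at most $T/2$ may have any number of endpoints.
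\end{theorem}

It is a consequence of the following statement, which does not involve costs.

\begin{theorem}\label{thm:lottery}
Given a feasible fractional orientation $x$, one can compute in deterministic polynomial time a lottery with marginals exactly $x$ in which every outcome has makespan at most $2-\eps$.
\end{theorem}

Fix a feasible $x$. If a big edge has only one endpoint, give it a new private endpoint with $x$-value $0$. Then $x$ remains feasible, and every big edge has exactly two endpoints. A lottery with marginals $x$ never uses the new vertices.

The procedure is \textsc{Decompose} (Algorithm~\ref{alg:main}). Call a vertex $v$ \emph{exposed} if
\[
\sum_{e\in E_v\text{ heavy}}x_{e,v}<\theta .
\]
Lemma~\ref{lem:slots}(b) keeps the load of every other vertex away from $2$, so the difficulty lies with the critical edges at exposed vertices. \textsc{Select-Bundles} first determines how each exposed vertex will make room for them. \textsc{Park} then fixes certain edges at one endpoint, which removes all critical edges from exposed vertices. \textsc{Base-Lottery} rounds the resulting fractional orientation. Finally, \textsc{Restore} moves the parked edges in selected outcomes until all marginals equal $x$.

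\begin{algorithm}[t]
\caption{\textsc{Decompose}}\label{alg:main}
\begin{algorithmic}[1]
\Require A feasible fractional orientation $x$.
\Ensure A lottery with marginals $x$ and makespan at most $2-\eps$ in every outcome.
\State Run \textsc{Select-Bundles} at every exposed vertex. \Comment{Subroutine~\ref{sub:bundles}}
\State $x^0\gets\textsc{Park}(x)$. \Comment{Subroutine~\ref{sub:park}}
\State $\mathcal L\gets\textsc{Base-Lottery}(x^0)$. \Comment{Subroutine~\ref{sub:base}}
\State \Return $\textsc{Restore}(\mathcal L,x)$. \Comment{Subroutine~\ref{sub:restore}}
\end{algorithmic}
\end{algorithm}

\subsection{Bundles and Parking}

For an exposed vertex $v$, let $F_v$ be the set of non-heavy edges $f\in E_v$ with $x_{f,v}>1-\kappa$. The sets $F_v$ are pairwise disjoint. Subroutine~\ref{sub:bundles} either chooses two bundles $B_v^1,B_v^2\subseteq F_v$, in which case $v$ is \emph{bundled}, or declares $v$ \emph{flexible}.

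\begin{subroutine}[t]
\caption{\textsc{Select-Bundles}}\label{sub:bundles}
\begin{algorithmic}[1]
\Require An exposed vertex $v$.
\If{$F_v$ contains an edge of size at least $\delta$}
  \State Let $f$ be a largest edge of $F_v$, and set $B_v^1=B_v^2=\{f\}$.
\ElsIf{$p(F_v)\ge5\delta$}
  \State $F'\gets\{f\in F_v: 1-x_{f,v}\ge h_v/2\}$.
  \State Let $B_v^1\subseteq F'$ be inclusion-minimal with $p(B_v^1)\ge\delta$.
  \State Let $B_v^2\subseteq F'\setminus B_v^1$ be inclusion-minimal with $p(B_v^2)\ge\delta$.
\Else
  \State Declare $v$ flexible.
\EndIf
\end{algorithmic}
\end{subroutine}

\begin{lemma}\label{lem:bundles}
\textsc{Select-Bundles} is well defined. Every bundled vertex $v$ satisfies one of the following.
\begin{enumerate}[leftmargin=3em]
\item[(B1)] Both bundles consist of the same edge $f$, with $\delta\le p_f\le\frac35$ and $1-x_{f,v}\ge h_v$.
\item[(B2)] The bundles are disjoint sets of tiny edges, each of total size in $[\delta,2\delta)$, and $1-x_{f,v}\ge h_v/2$ for each of their edges $f$.
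\end{enumerate}
\end{lemma}

\begin{proof}
In the first branch, (B1) follows from \eqref{lp:conflict}. In the second, all edges of $F_v$ are tiny. Every $f\in F_v\setminus F'$ has $x_{f,v}+h_v-1>h_v/2$. If there is such an edge, then $h_v>0$, and \eqref{lp:tiny} gives $p(F_v\setminus F')\le2\delta$. Hence $p(F')\ge3\delta$. An inclusion-minimal set of tiny edges with total size at least $\delta$ has total size less than $2\delta$. So both bundles exist and (B2) holds.
\end{proof}

\begin{subroutine}[t]
\caption{\textsc{Park}}\label{sub:park}
\begin{algorithmic}[1]
\State (P1) For each bundled vertex $v$, park every edge of $B_v^1\cup B_v^2$ at $v$.
\State (P2) For each exposed vertex $v$, park every critical edge of $E_v$ at its other endpoint.
\While{a heavy edge is parked at a vertex $u$ and some heavy $g\in E_u$ is not parked}
  \State (P3) Park $g$ at its endpoint other than $u$. We say that $g$ is \emph{taken from} $u$.
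\EndWhile
\State \Return the vector $x^0$ that gives each parked edge entirely to the vertex where it is parked, and agrees with $x$ on all other edges.
\end{algorithmic}
\end{subroutine}

If Subroutine~\ref{sub:park} parks a heavy edge $e$ at $u$, we say that $u$ is \emph{anchored} and that $e$ is its \emph{anchor}.

\begin{lemma}\label{lem:park}
No edge is parked at two vertices. An anchored vertex $u$ is not exposed and has exactly one anchor $e$, which satisfies $x_{e,u}>1-\theta$. The other big edges of $E_u$ have total $x$-value less than $\theta$ at $u$, and each of them is parked at its other endpoint.
\end{lemma}

\begin{proof}
We show by induction that a heavy edge is parked only at an endpoint where its $x$-value exceeds $1-\theta$. For (P2), this follows from the definition of an exposed vertex. For (P3), the induction hypothesis and \eqref{lp:star} give $x_{g,u}<\theta$. A bundle edge is parked where its value exceeds $1-\kappa$. Hence no edge is parked at two vertices. An anchored vertex has heavy $x$-mass greater than $1-\theta$, so it is not exposed. By \eqref{lp:star}, its anchor is unique and its other big edges have total value less than $\theta$.

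Let $g$ be one of these other big edges, with second endpoint $u'$. If $g$ is heavy, it is parked when the loop ends. It is not the anchor of $u$, so it is parked at $u'$. Suppose $g$ is not heavy. Since $x_{g,u'}>1-\theta$, constraint \eqref{lp:star} shows that $u'$ is exposed and that $g$ is the only big edge in $F_{u'}$. Thus $B^1_{u'}=\{g\}$, and $g$ is parked at $u'$ by (P1).
\end{proof}

Every vertex is therefore of exactly one of four kinds: bundled, flexible, anchored, or none of these. We call the last kind \emph{ordinary}. The only edges parked at a vertex are its bundle edges or its anchor.

Let $\sigma_v$ be the total size of the small edges that $v$ holds in an orientation. We maintain the following invariant.

\begin{definition}[Sound lottery]
An orientation is \emph{admissible} if $\ell_v\le2-\eps$ for all $v$ and $\sigma_u\le1-\eps$ for all anchored $u$. A lottery is \emph{sound} if all its outcomes are admissible and $m_{e,v}\le x_{e,v}$ whenever $e$ is not parked at $v$.
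\end{definition}

The bundle edges of a vertex have total size at most $\frac35$, and each has $x$-value above $1-\kappa$ there. An anchor has $x$-value above $1-\theta$. So by \eqref{lp:load}, any fractional orientation $m$ with $m_{e,v}\le x_{e,v}$ whenever $e$ is not parked at $v$ satisfies
\begin{align}
\sum_{e\in E_v}p_em_{e,v}&\le1+\max\{\tfrac35\kappa,\theta\}=1.04 &&\text{for every $v$,}\label{eq:mean}\\
\sum_{e\in E_u\text{ small}}p_em_{e,u}&\le1-\tfrac35(1-\theta)=0.4018 &&\text{for every anchored $u$.}\label{eq:smallmean}
\end{align}
This applies to $x^0$ and to the marginals of every sound lottery.

\subsection{The Base Lottery}

A flexible vertex has no bundle to give away. Instead, with a small probability it takes a little more than its share of certain small edges, and otherwise it takes slightly less. This preserves the marginals and lowers its expected load in the typical case.

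Let $(\xi_v)_{v\in N}$ be pairwise independent bits with $\Pr[\xi_v=1]=\lambda$. To construct them, identify the vertices with distinct elements of the field of order $2^k$, where $k=\max\{11,\lceil\log_2|N|\rceil\}$. Choose field elements $a,b$ uniformly and independently, and let $\xi_v=1$ exactly when the first $11$ bits of $av+b$ are zero. There are $4^k=O(|N|^2)$ equally likely choices, which we call \emph{scenarios}.

For an edge $f$, let $R_f$ be the set of flexible vertices $v\in N_f$ with $x^0_{f,v}\le1-\kappa$ if $f$ is small, and let $R_f=\emptyset$ if $f$ is big. In each scenario, define
\begin{equation}\label{eq:y}
y_{f,v}=x^0_{f,v}\Biggl(1+s(\xi_v-\lambda)\,\mathbf 1[v\in R_f]-\sum_{w\in R_f\setminus\{v\}}s(\xi_w-\lambda)\frac{x^0_{f,w}}{1-x^0_{f,w}}\Biggr).
\end{equation}

\begin{subroutine}[t]
\caption{\textsc{Base-Lottery}}\label{sub:base}
\begin{algorithmic}[1]
\For{each of the $4^k$ scenarios}
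  \State Compute $y$ by \eqref{eq:y}, and apply Lemma~\ref{lem:slots} to $y$.
  \State Label each resulting outcome with the scenario.
\EndFor
\State \Return the uniform mixture of these lotteries.
\end{algorithmic}
\end{subroutine}

\begin{lemma}\label{lem:base}
In each scenario, $y$ is a fractional orientation. The lottery returned by \textsc{Base-Lottery} is sound and has marginals $x^0$.
\end{lemma}

\begin{proof}
Each $w\in R_f$ adds $s(\xi_w-\lambda)x^0_{f,w}$ to its own share of $f$. It removes the same total from the other endpoints, whose $x^0$-values sum to $1-x^0_{f,w}$. Hence $\sum_vy_{f,v}=1$. Moreover,
\[
\sum_{w\in R_f}s\,\frac{x^0_{f,w}}{1-x^0_{f,w}}\le\frac s\kappa=0.6 .
\]
So the factor in parentheses in \eqref{eq:y} is at least $1-s\lambda-0.6>0$. It is at most $1+s+0.6\lambda$ if $v$ is flexible, and at most $1+0.6\lambda$ otherwise. Since $\Ex[\xi_v]=\lambda$, we have $\Ex[y]=x^0$, which gives the marginals. It remains to check that every outcome is admissible. Note that $y=x^0$ on big edges.

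If $v$ is exposed, every edge with $y_{e,v}>0$ has size at most $0.95$, by (P2). Its fractional load under $y$ is at most $1.04(1+0.6\lambda)$ if it is bundled, by \eqref{eq:mean}. It is at most $1+s+0.6\lambda$ if $v$ is flexible, since then $x^0_{e,v}\le x_{e,v}$ for all $e$. Both bounds are below $1.041$, so Lemma~\ref{lem:slots}(a) gives $\ell_v<1.991$.

If $v$ is anchored, its anchor has $y$-value $1$ and its other big edges have $y$-value $0$, by Lemma~\ref{lem:park}. Lemma~\ref{lem:slots}(b) and \eqref{eq:smallmean} give $\sigma_v\le\frac12+0.4018(1+0.6\lambda)<0.91$. Hence $\ell_v<1.91$.

If $v$ is ordinary, then $x^0_{e,v}\le x_{e,v}$ for all $e$, so Lemma~\ref{lem:slots}(b) applies by \eqref{lp:star}. Heavy edges have total $x$-value at least $\theta$ at $v$, and each has size greater than $\frac12+\frac1{10}$. Thus $\sum_e\min\{p_e,\frac12\}x_{e,v}\le1-\theta/10$, and
\[
\ell_v\le1+(1+0.6\lambda)\Bigl(1-\frac\theta{10}\Bigr)\le2+0.6\lambda-\frac\theta{10}<2-7\cdot10^{-6}.\qedhere
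\]
\end{proof}

\subsection{Restoring the Marginals}

Let $B$ be either a single non-heavy big edge, or a set of small edges with $p(B)\le\frac12$. Every bundle has this form. We say that a vertex $w$ is \emph{open for $B$} in an orientation if $\ell_w+p(B)\le2-\eps$ and, when $w$ is anchored and $B$ consists of small edges, also $\sigma_w+p(B)\le1-\eps$. An open vertex can receive any subset of $B$ without violating admissibility.

\begin{lemma}\label{lem:open}
In a sound lottery, the probability that a given vertex $w$ is not open for $B$ is at most $0.81$. It is at most $0.55$ if $p(B)\le0.1$.
\end{lemma}

\begin{proof}
Suppose first that $w$ is not anchored or that $B$ is a big edge. By \eqref{eq:mean} and Markov's inequality, the probability is at most $1.04/(2-\eps-p(B))$. This is below $0.75$ for $p(B)\le0.6$, and below $0.55$ for $p(B)\le0.1$.

Now let $w$ be anchored and let $B$ consist of small edges. If $w$ holds at most one big edge and $\sigma_w+p(B)\le1-\eps$, then $w$ is open. By Lemma~\ref{lem:park} and soundness, $w$ holds two or more big edges with probability less than $\theta$. By \eqref{eq:smallmean}, the probability in question is therefore at most $\theta+0.4018/(1-\eps-p(B))$. This is below $0.81$ for $p(B)\le0.5$, and below $0.45$ for $p(B)\le0.1$.
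\end{proof}

A bundled vertex $v$ will receive its critical edges in \emph{installments}, which we fix in advance. Cut $[0,h_v)$ into intervals, one of length $x_{e,v}$ for each critical $e\in E_v$. Attach the bundle $B_v^1$ to the first half of $[0,h_v)$, and $B_v^2$ to the second half. For a bundle edge $f$, the points whose bundle contains $f$ form an interval. By Lemma~\ref{lem:bundles}, its length is at most $1-x_{f,v}=\sum_{w\in N_f\setminus\{v\}}x_{f,w}$. Cut this interval into pieces labeled by the vertices $w\in N_f\setminus\{v\}$, so that the piece labeled $w$ has length at most $x_{f,w}$.

Each nonempty interval in the common refinement of all these cuts is an installment. It has a length $t$, a critical edge $e$, a bundle $B$, and a \emph{receiver} $w_f$ for every $f\in B$. There are polynomially many installments, and they have two properties:
\begin{enumerate}[leftmargin=3em]
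\item[(I1)] the installments with critical edge $e$ have total length $x_{e,v}$;
\item[(I2)] the installments with $f\in B$ and $w_f=w$ have total length at most $x_{f,w}$.
\end{enumerate}
Given an installment and an outcome, call $f\in B$ \emph{movable} if $v$ holds $f$ and $w_f$ is open for $B$. Let $Y$ be $\ell_v$ minus the total size of the movable edges.

Subroutine~\ref{sub:restore} has four phases. In it, $m$ denotes the current marginals. Outcomes keep their scenario labels when they are split or changed.

\begin{subroutine}[t]
\caption{\textsc{Restore}}\label{sub:restore}
\begin{algorithmic}[1]
\For{each flexible $v$ and each critical $e\in E_v$} \Comment{Phase 1}
  \State Select probability $x_{e,v}$ from the event $\{\ell_v+p_e\le2-\eps\}$.
  \State In the selected outcomes, move $e$ to $v$.
\EndFor
\For{each bundled $v$ and each installment $(t,e,B,(w_f))$ of $v$} \Comment{Phase 2}
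  \State Select probability $t$ from the event $\{Y\le1-\eps\text{ and }\pi(e)\ne v\}$.
  \State In the selected outcomes, move each movable $f$ to $w_f$, and move $e$ to $v$.
\EndFor
\For{each edge $g$ parked by (P3), in the order of parking} \Comment{Phase 3}
  \State Let $u$ be the vertex from which $g$ was taken.
  \State Select probability $x_{g,u}$ from the event $\{u\text{ holds no big edge}\}$.
  \State In the selected outcomes, move $g$ to $u$.
\EndFor
\For{each bundled $v$, each $f\in B_v^1\cup B_v^2$, and each $w\in N_f\setminus\{v\}$} \Comment{Phase 4}
  \State Select probability $x_{f,w}-m_{f,w}$ from the event $\{\pi(f)=v\text{ and $w$ is open for }\{f\}\}$.
  \State In the selected outcomes, move $f$ to $w$.
\EndFor
\State \Return the lottery.
\end{algorithmic}
\end{subroutine}

We show that each selection is possible and that the lottery remains sound after every step.

\begin{lemma}\label{lem:phase1}
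Phase~1 can be carried out and preserves soundness. Afterwards, every critical edge incident to a flexible vertex has its marginals from $x$.
\end{lemma}

\begin{proof}
Fix a flexible vertex $v$, and define
\[
H=\sum_{e\in E_v\text{ critical}}p_ex_{e,v},\qquad
\Lambda=\sum_{f\in E_v}p_fx^0_{f,v},\qquad
L=\sum_{f\in E_v:\ v\in R_f}p_fx^0_{f,v}.
\]
We have $H<\theta$. No edge is parked at $v$, and all its critical edges are parked elsewhere, so $\Lambda\le1-H$. Big edges contribute at most $\frac35+\theta=0.603$ to $\Lambda$, by \eqref{lp:star} and because $v$ is exposed. Small edges with $x^0_{f,v}>1-\kappa$ belong to $F_v$, so they contribute less than $5\delta=0.25$. Therefore $L\ge\Lambda-0.853$.

Let $A$ be the event $\{\xi_v=0\}$, which has probability $1-\lambda$. By pairwise independence, $\Ex[\xi_w-\lambda\mid A]=0$ for all $w\ne v$. Hence, by \eqref{eq:y}, the base lottery satisfies
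\begin{align*}
\Ex[\ell_v\mid A]=\Lambda-\lambda sL
&\le(1-\lambda s)\Lambda+0.853\lambda s\\
&\le1-H-\lambda s(0.147-H)\ \le\ 1-H-G,
\end{align*}
where $G=0.144\lambda s=0.00576\lambda$.

Consider the step for a critical edge $e\in E_v$, and write $p=p_e$ and $z=x_{e,v}$. Phase~1 only moves edges from anchored vertices to flexible ones. So the only changes at $v$ so far came from its other critical edges, and they added at most $H-pz$ to its expected load. Thus, at this step,
\[
\Ex[\ell_v\mathbf 1_A]\le(1-\lambda)(1-H-G)+H-pz=(1-\lambda)(1-G)+\lambda H-pz=:M.
\]
Put $r=2-\eps-p>0$. Markov's inequality gives $\Pr[\ell_v\le r]\ge1-\lambda-M/r$. This is at least $z$ provided that $r(1-\lambda-z)\ge M$. Expanding,
\begin{align*}
r(1-\lambda-z)-M&=(1-p)(1-\lambda-2z)-\eps(1-\lambda-z)+(1-\lambda)G-\lambda H\\
&\ge(1-\lambda)G-\lambda\theta-\eps\ \ge\ 0.00275\lambda-\eps\ >\ 0,
\end{align*}
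where we used $p\le1$, $z<\theta$ and $0.00275\lambda>1.3\cdot10^{-6}$. So the selection is possible.

Before the step, $e$ is at its other endpoint in every outcome. Hence $m_{e,v}$ rises from $0$ to $x_{e,v}$. The selected outcomes remain admissible by the choice of the event.
\end{proof}

\begin{lemma}\label{lem:phase2}
Phase~2 can be carried out and preserves soundness. Afterwards, every edge parked by (P2) has its marginals from $x$.
\end{lemma}

\begin{proof}
Consider an installment $(t,e,B,(w_f))$ of $v$, and assume that the current lottery is sound. Let $B'=(B_v^1\cup B_v^2)\setminus B$. Let $\rho=0.81$ in case (B1) and $\rho=0.55$ in case (B2).

An edge $f\in B$ contributes to $Y$ only if $w_f$ is not open for $B$. By Lemma~\ref{lem:open}, its expected contribution is at most
\[
\rho p_f\le p_fx_{f,v}-p_f(1-\kappa-\rho).
\]
An edge $f\in B'$ contributes at most $p_f\le p_fx_{f,v}+\kappa p_f$. Every other edge $f$ contributes at most $p_fx_{f,v}$ in expectation, by soundness. With \eqref{lp:load}, this gives
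\[
\Ex[Y]\le1-p(B)(1-\kappa-\rho)+\kappa\,p(B').
\]
In case (B1), $B'$ is empty and $p(B)\ge0.05$, so $\Ex[Y]\le1-0.05\cdot0.12=0.994$. In case (B2), $p(B)\ge0.05$ and $p(B')<0.1$, so $\Ex[Y]\le1-0.05\cdot0.38+0.007<0.994$. Since $Y\ge0$, Markov's inequality gives
\[
\Pr[Y\le1-\eps]\ge1-\frac{0.994}{1-\eps}>0.005>\theta>x_{e,v}.
\]
By (I1), the current probability that $v$ holds $e$ is at most $x_{e,v}-t$. So the event used in Phase~2 has probability at least $t$.

In a selected outcome, the new load of $v$ is $Y+p_e\le2-\eps$, and $v$ is not anchored. Every other vertex that gains edges is open for $B$ and gains a subset of $B$. Thus the outcome remains admissible. The step raises $m_{e,v}$ by exactly $t$ and each $m_{f,w_f}$ by at most $t$. These marginals started at $0$, so (I1) and (I2) show that the lottery remains sound. By (I1), $m_{e,v}=x_{e,v}$ at the end of the phase. Together with Lemma~\ref{lem:phase1}, this covers all edges parked by (P2).
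\end{proof}

\begin{lemma}\label{lem:phase34}
Phases~3 and~4 can be carried out and preserve soundness. Afterwards, all marginals equal $x$.
\end{lemma}

\begin{proof}
Consider the step of Phase~3 for an edge $g$ taken from $u$. The anchor of $u$ was parked before $g$. So it already has its marginals from $x$, by Lemma~\ref{lem:phase2} or by an earlier step of Phase~3. Every other big edge $f\in E_u$ has $m_{f,u}\le x_{f,u}$ by soundness, and $m_{g,u}=0$ because $g$ has not been moved. By \eqref{lp:star},
\[
\Pr[u\text{ holds no big edge}]\ge1-\sum_{f\in E_u\setminus\{g\}\text{ big}}x_{f,u}\ge x_{g,u}.
\]
The selection is therefore possible. In a selected outcome, the new load of $u$ is $p_g+\sigma_u\le2-\eps$, and $\sigma_u$ does not change. After the step, $m_{g,u}=x_{g,u}$.

Now consider a step of Phase~4. By soundness, $0\le x_{f,w}-m_{f,w}<\kappa$ and $m_{f,v}\ge x_{f,v}>1-\kappa$. By Lemma~\ref{lem:open}, the event used in this step has probability at least $1-\kappa-0.81>0.12>\kappa$. So the selection is possible. The selected outcomes remain admissible because $w$ is open for $\{f\}$, and after the step $m_{f,w}=x_{f,w}$.

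All parked edges now have their marginals from $x$. The other edges had these marginals in the base lottery and were never moved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
By Lemmas~\ref{lem:base} and \ref{lem:phase1}--\ref{lem:phase34}, Algorithm~\ref{alg:main} returns a sound lottery with marginals $x$. Every outcome is admissible and so has makespan at most $2-\eps$.

The base lottery is a mixture of $O(|N|^2)$ lotteries of polynomial length. \textsc{Restore} takes polynomially many steps, each of which scans the list and lengthens it by at most one. Let $D$ be a common denominator of the numbers $x_{e,v}/2$ and of the numbers $y_{e,v}$ in all scenarios. It has polynomially many bits. By the proof of Lemma~\ref{lem:slots}, the base probabilities are multiples of $1/(4^kD)$. So is every selected amount, and hence every later probability. The running time is therefore polynomial.
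\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Minimize $\sum_{e,v}c_{e,v}x_{e,v}$ over feasible fractional orientations. If there is none, then $\OPT(T)=+\infty$ by Lemma~\ref{lem:valid}. Otherwise, the same lemma shows that an optimal solution $x$ has cost at most $\OPT(T)$. Apply Theorem~\ref{thm:lottery} to $x$. The expected cost of the lottery equals the cost of $x$, so its cheapest outcome costs at most $\OPT(T)$. That outcome has makespan at most $2-\eps$, which is $(2-10^{-6})T$ before scaling.
\end{proof}

\section{Side Constraints and the Limits of Exact Rounding}

We first give two consequences of preserving the marginals exactly. We then show that our assumption of equal sizes at all endpoints is needed.

\subsection{Budgets and Ex-Ante Guarantees}

\begin{corollary}
Consider a graph balancing instance with integer sizes and a budget $C$ that some orientation meets. Let $T^*$ be the least makespan of an orientation with cost at most $C$. One can compute in polynomial time an orientation with cost at most $C$ and makespan at most $(2-10^{-6})T^*$.
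\end{corollary}

\begin{proof}
Call an integer $T$ \emph{accepted} if $T\ge\max_ep_e$ and the relaxation for target $T$ has a solution of cost at most $C$. Every $T\ge T^*$ is accepted by Lemma~\ref{lem:valid}, and $0$ is not. Bisection between $0$ and $p(E)$ finds an accepted $T$ such that $T-1$ is not accepted. Then $T\le T^*$. Round the solution for $T$ as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let an explicit system of linear inequalities on the marginals be given. If some lottery over orientations of makespan at most $T$ satisfies it, then one can compute in polynomial time a lottery that satisfies it and whose outcomes have makespan at most $(2-10^{-6})T$.
\end{corollary}

\begin{proof}
Add the inequalities to \eqref{lp:load}--\eqref{lp:tiny}. The resulting program has a solution by Lemma~\ref{lem:valid}, and Theorem~\ref{thm:lottery} applies to it.
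\end{proof}

For example, the system may express ex-ante proportionality or envy-freeness under additive valuations that are unrelated to the sizes.

\subsection{Endpoint-Dependent Sizes}

The \emph{configuration LP} chooses, for each vertex, a distribution over sets of incident edges of total size at most $1$, so that each edge is covered with total probability $1$. By the proof of Lemma~\ref{lem:valid}, which treats each vertex separately, its marginals are feasible in our sense. Hence Theorem~\ref{thm:lottery} applies to it as well. This fails if sizes depend on the endpoint, even when that happens only for small edges.

\begin{proposition}
For every $k\ge4$, there is an instance on three vertices, in which only small edges have endpoint-dependent sizes, such that every orientation whose cost is at most the configuration LP value has makespan at least $2-3/k$.
\end{proposition}

\begin{proof}
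Take vertices $u,v,w$. An edge $e$ of size $1$ joins $u$ and $v$, and costs $1$ at $u$. There are $k$ parallel edges between $v$ and $w$, each of size $1/k$ at $v$ and size $1/2$ at $w$. All other costs are $0$.

Let $v$ take $\{e\}$ with probability $2/k$, and all the parallel edges otherwise. Let $w$ take a uniformly random pair of parallel edges, and let $u$ take $\{e\}$ with probability $1-2/k$. This solves the configuration LP at cost $1-2/k$.

An orientation of cost less than $1$ gives $e$ to $v$. If its makespan is less than $2$, then $w$ holds at most three edges, so $v$ has load at least $1+(k-3)/k=2-3/k$.
\end{proof}

\section{Conclusion}

In graph balancing, the factor $2$ of Shmoys and Tardos can be improved with no loss in cost. The loss identified by Schwartz and Yeheskel is thus a limitation of their relaxations rather than of polynomial-time algorithms. We have not determined the best $\alpha$ for which an $(\alpha,1)$-approximation exists. Unless $\mathrm P=\mathrm{NP}$, it lies between $1.5$ and $2-10^{-6}$. Our constant is limited mainly by the perturbation at flexible vertices, which must be small enough not to overload ordinary ones. It would be interesting to know whether $(1.75,1)$ is achievable, and whether the result extends to big edges with more than two endpoints.

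\appendix
\section{Missing Proof of Lemma~\ref{lem:slots}}\label{app:slots}

\begin{proof}
At each vertex $v$, sort the edges with $y_{e,v}>0$ by nonincreasing size. In this order, pour the amounts $y_{e,v}$ into consecutive slots of capacity $1$, splitting an amount between two slots when necessary. All slots of $v$ except possibly the last are full. If every $y_{e,v}$ equals $\frac12$, the slots are just the consecutive pairs of the sorted list.

The amounts form a fractional matching between edges and slots. It covers each edge exactly once and each slot at most once. Pad it to a doubly stochastic matrix and apply the Birkhoff--von Neumann algorithm. This writes it, in polynomial time, as a convex combination of polynomially many matchings, each of which covers all edges and uses only pairs with a positive amount. If $D$ is a common denominator of $y$, the coefficients are multiples of $1/D$. In each matching, give every edge to the vertex that owns its slot. The resulting lottery has marginals $y$, and every vertex receives at most one edge from each of its slots.

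Fix $v$, and let $q_j$ be the largest size in its $j$th slot. Every edge in slot $j$ has size at least $q_{j+1}$. If slot $j+1$ exists, then slot $j$ is full, so $q_{j+1}$ is at most the average size in slot $j$, weighted by the amounts. Summing over $j$ gives $\sum_{j\ge2}q_j\le\sum_ep_ey_{e,v}$. Since $\ell_v\le q_1+\sum_{j\ge2}q_j$, this proves (a).

Under the hypothesis of (b), big edges appear only in the first slot. Hence $q_{j+1}\le\min\{p_e,\frac12\}$ for every edge $e$ in slot $j$. The same averaging gives $\sum_{j\ge2}q_j\le\sum_e\min\{p_e,\frac12\}y_{e,v}$. The exceptional edge in (b) is the one received from the first slot.
\end{proof}

\end{document}
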